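\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[comma,authoryear]{natbib}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cL{\mathcal{L}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\eps{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Mass conservation for signed measure valued solutions]{Sharp conditions for mass conservation and uniqueness of signed measure valued solutions of stochastic evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider nonlinear stochastic evolution equations for signed measures, driven by a Wiener sheet. Existence, pathwise uniqueness and conservation of the Hahn-Jordan decomposition are proved under one integral test on the moduli of continuity of the kernels, and this test is shown to be optimal. No differentiability or monotonicity is assumed. For spatially homogeneous noise of arbitrary roughness, we give necessary and sufficient conditions. For the Biot-Savart kernel, uniqueness and mass conservation fail with every Lipschitz noise.
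\end{abstract}

\subjclass{Primary 60H15, 60G57; Secondary 60H10, 76B47}
\keywords{Signed measure; Hahn-Jordan decomposition; McKean-Vlasov; Wiener sheet; pathwise uniqueness}
\maketitle

\section{Introduction}

When interacting particles are stirred by a common random environment, their empirical measure remains random however large the population becomes. When the particles carry weights of both signs, as the vortices of \citet{Kotelenez:1995} do, that measure is signed. With an interaction kernel $K$, a noise kernel $\Gamma$ and a Wiener sheet $w$, it satisfies the weak form of
\begin{equation}\label{eq:main}
\begin{split}
d\chi_t={}&\frac12\sum_{i,l=1}^d\partial_{x_i}\partial_{x_l}\{G_{il}(x,x)\chi_t\}\,dt-\nabla\cdot\{U(x,\chi_t)\chi_t\}\,dt\\
&-\nabla\cdot\Big\{\chi_t\int\Gamma(x,p)\,w(dp,dt)\Big\},
\end{split}
\end{equation}
where $U(x,\chi)=\int K(x,y)\chi(dy)$ and $G(x,y)=\int\Gamma(x,p)\Gamma(y,p)^\top dp$.

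The sign matters. A nonnegative solution is a mixture of particle trajectories, so its uniqueness is a question about particles. In a signed solution, positive and negative mass might cancel, or be created together from nothing. Even without noise, uniqueness of the trajectories does not rule out the second possibility \citep{BG}.

\citet[Theorem 4.6]{RV} obtained existence, uniqueness and conservation of the positive and negative masses, for every initial signed measure $\nu$. Their $K$ is bounded, Lipschitz and differentiable in $x$, their $\Gamma$ is Lipschitz with values in $L^2$, and $G$ has bounded mixed second derivatives. They also assume a monotonicity inequality in Sobolev spaces of negative order, and they only compare solutions whose total variation never exceeds that of $\nu$.

We keep the boundedness of $K$ and replace all the other assumptions on the kernels by
\begin{equation}\label{eq:O}
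\int_0^1\frac{r\,dr}{r\,\omega_K(r)+\omega_\Gamma(r)^2}=\infty,
\end{equation}
where $\omega_K$ and $\omega_\Gamma$ are their moduli of continuity. Uniqueness then holds among all solutions whose total variation is locally bounded in time (Theorem \ref{thm:main}). No weaker condition on the two moduli gives the same conclusion (Proposition \ref{prop:sharp}).

One would also like criteria that are exact for a given noise, and we find them for spatially homogeneous noise. If $K=0$, uniqueness for all signed measures is equivalent to pathwise uniqueness for one particle, however rough $\Gamma$ is. For incompressible noise, both are equivalent to mass conservation. With uniqueness understood in law, this extends to interactions in the Cameron-Martin space of the noise (Theorem \ref{thm:hom}). If the noise is incompressible and isotropic, then \eqref{eq:O} is necessary and sufficient, for each bounded Lipschitz $K$ (Theorem \ref{thm:iso}).

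Section \ref{sec:problem} sets up the problem, and Section \ref{sec:exist} builds a solution from particle systems. Mass conservation and uniqueness are the subject of Section \ref{sec:mass}. Section \ref{sec:hom} treats homogeneous noise and Section \ref{sec:vort} the vorticity equations. The longer proofs and the counterexamples are in the appendices.

Several other uniqueness theorems are close to ours. \citet{KX} treat solutions with square integrable densities. \citet{CG} treat nonnegative measures by duality, with a number of derivatives that grows with $d$. For probability measures, the superposition principle of \citet{LSZ} reduces the requirement to Lipschitz continuity; see also \citet{GGK}. The first three of these works allow an additional independent noise on each particle, which in general destroys mass conservation and is not considered here. \citet{CM} construct signed solutions of the regularized vorticity equation with $C^2$ noise. Finally, for the linear equation without noise, uniqueness of signed solutions under Osgood's condition is due to \citet{AB}. Their proof decomposes a first order equation along curves, and ours proceeds differently.

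\section{Description of the problem}\label{sec:problem}

Let $w=(w_1,\dots,w_d)$ be independent Wiener sheets on $\R^d\times[0,\infty)$, relative to a filtration $(\mathcal F_t)$ satisfying the usual conditions. Fix an orthonormal basis $(e_j)$ of $L^2(\R^d;\R^d)$ and put
$$
W^j_t=\int e_j(p)^\top w(dp,t),\qquad \sigma_j(x)=\int\Gamma(x,p)e_j(p)\,dp .
$$
The $W^j$ are independent Brownian motions, and $\int\Gamma(x,p)w(dp,dt)=\sum_j\sigma_j(x)dW^j_t$, which we abbreviate to $\sigma(x)dW_t$. With $|\sigma|^2=\sum_j|\sigma_j|^2$,
$$
|\sigma(x)-\sigma(y)|^2=\int|\Gamma(x,p)-\Gamma(y,p)|^2dp,\qquad G(x,y)=\sum_j\sigma_j(x)\sigma_j(y)^\top .
$$
Every square summable family $\sigma$ comes from some $\Gamma$. We always take $\sigma$ continuous for this norm and, except in Proposition \ref{prop:burst}, $K$ bounded and measurable.

For a finite signed measure $\mu$, we write $(\mu^+,\mu^-)$ for its Hahn-Jordan decomposition, $\|\mu\|$ for its total variation, and $\ip\mu f=\int f\,d\mu$.

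\begin{defn}\label{def:sol}
Let $b_t(x)$ and $\sigma_t(x)$ be progressively measurable random fields, bounded on bounded sets. An adapted, vaguely continuous process $\mu$ of finite signed measures solves the \emph{linear equation} if $\sup_{t\le T}\|\mu_t\|<\infty$ a.s.\ for all $T$ and if, for all $f\in C_c^2(\R^d)$,
\begin{equation}\label{eq:lin}
d\ip{\mu_t}f=\Big\langle\mu_t,\,b_t\cdot\nabla f+\frac12\sum_j\sigma_{j,t}^\top D^2f\,\sigma_{j,t}\Big\rangle dt+\sum_j\ip{\mu_t}{\sigma_{j,t}\cdot\nabla f}\,dW^j_t .
\end{equation}
A process $\chi$ solves \eqref{eq:main} if it solves \eqref{eq:lin} with $b_t=U(\cdot,\chi_t)$ and $\sigma_t=\sigma$. A solution \emph{conserves mass} if, almost surely, $\|\mu_t^\pm\|=\|\mu_0^\pm\|$ for all $t$.
\end{defn}

\begin{rem}\label{rem:stop}
The solutions of \citet{RV} are differences of two nonnegative processes of constant mass, so they satisfy this definition. When the coefficients are bounded, a truncation extends \eqref{eq:lin} to bounded $f\in C^2$ with bounded first and second derivatives.

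The map $t\mapsto\|\mu_t\|$ is lower semicontinuous. Hence, if $\|\mu_0\|\le M$ and $\tau_M=\inf\{t:\|\mu_t\|>M\}$, then $\|\mu_{t\wedge\tau_M}\|\le M$. The stopped process solves \eqref{eq:lin} with the coefficients multiplied by $1_{\{t\le\tau_M\}}$, and $\tau_M\to\infty$ as $M\to\infty$.
\end{rem}

The moduli in \eqref{eq:O}, where $1/0=\infty$, are
\begin{align*}
\omega_K(r)&=\sup\{|K(x,y)-K(x',y')|:\ |x-x'|+|y-y'|\le r\},\\
\omega_\Gamma(r)&=\sup\{|\sigma(x)-\sigma(x')|:\ |x-x'|\le r\}.
\end{align*}

\begin{rem}\label{rem:lambda}
The following form of \eqref{eq:O} is the one we use. Let
$$
\lambda_0(r)=\frac{\omega_K(r)}{r}+\frac{\omega_\Gamma(r)^2}{r^2},\qquad\lambda(\eps)=1+\sup_{r\ge\eps}\lambda_0(r).
$$
Each modulus is subadditive, so $\omega(r)\le(1+r/\eps)\omega(\eps)$. This gives
\begin{equation}\label{eq:mod}
\omega_K(r)\le\lambda(\eps)(\eps+r),\qquad\omega_\Gamma(r)^2\le\lambda(\eps)(\eps+r)^2,
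\end{equation}
and also $\lambda_0(r)\le4\lambda_0(\eps)$ for $r\ge\eps$. Thus either $\lambda_0\equiv0$ or $\lambda$ is comparable to $\lambda_0$ on $(0,1]$, and \eqref{eq:O} is equivalent to
\begin{equation}\label{eq:O2}
\int_0^1\frac{d\eps}{\eps\lambda(\eps)}=\infty .
\end{equation}
In that case $\liminf_{\eps\to0}\eps\lambda(\eps)=0$, so $K$ and $\sigma$ are uniformly continuous.
\end{rem}

\section{Existence of solutions}\label{sec:exist}

Assume \eqref{eq:O}. Fix a finite signed measure $\nu$ and a probability $m$ with $|\nu|=\|\nu\|m$. Let $K^n$ and $\sigma^n$ be mollifications of $K$ and $\sigma$ at scale $1/n$. They are Lipschitz, their moduli are at most $\omega_K$ and $\omega_\Gamma$, and they converge uniformly. Choose Borel maps $\iota_n:\R^d\to\R^d$ with finite range such that $\iota_n(x)\to x$ for all $x$. Then
\begin{equation}\label{eq:part}
dX^n_t(x)=\int K^n(X^n_t(x),X^n_t(y))\,\nu(dy)\,dt+\sigma^n(X^n_t(x))\,dW_t,\quad X^n_0(x)=\iota_n(x),
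\end{equation}
is a finite Lipschitz particle system, so it has a unique solution. The next lemma, proved in Appendix \ref{app:proofs}, serves to compare such systems. Write $\rho(z)=\min(1,|z|)$.

\begin{lemma}\label{lem:comp}
For each $n$, let $dZ^n_t(x)=\beta^n_t(x)dt+\gamma^n_t(x)dW_t$ be It\^o processes that depend on $x$ through a finite Borel partition, with $Z_0^n(x)\to0$ for all $x$. Suppose that, for all $\eps\in(0,1]$,
\begin{align*}
|\beta^n_t(x)|&\le C\lambda(\eps)\Big\{\eps+\rho(Z^n_t(x))+\int\rho(Z^n_t)\,dm\Big\}+\delta_n(t),\\
|\gamma^n_t(x)|^2&\le C\lambda(\eps)\{\eps+|Z^n_t(x)|\}^2+\delta_n(t),
\end{align*}
where $\delta_n\ge0$ and $E\int_0^T\delta_n(t)dt\to0$. Then $\int E\sup_{t\le T}\rho(Z^n_t)^2\,dm\to0$.
\end{lemma}

\begin{thm}\label{thm:exist}
Under \eqref{eq:O}, $X^n$ converges in $P\otimes m$ measure, locally uniformly in time, to a limit $X$. The process $\chi_t=\nu\circ X_t^{-1}$ solves \eqref{eq:main} with $\chi_0=\nu$.
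\end{thm}

\begin{proof}
Since $K$ is bounded, \eqref{eq:mod} yields
\begin{equation}\label{eq:Kmod}
|K(x,y)-K(x',y')|\le C\lambda(\eps)\{\eps+\rho(x-x')+\rho(y-y')\}.
\end{equation}
So Lemma \ref{lem:comp} applies to $Z^n=X^n-X^{n'}$ for any choice of $n'=n'(n)\ge n$, with $\delta_n$ accounting for the uniform mollification errors. Hence $(X^n)$ is Cauchy in measure. By It\^o's formula, $\nu\circ(X^n_t)^{-1}$ solves \eqref{eq:main} for the kernels $K^n$ and $\sigma^n$. For $f\in C_c^2$, each integrand in that equation is the integral, against $\nu$ or $\nu\otimes\nu$, of a bounded continuous function of the positions, and these functions converge uniformly. Bounded convergence and the It\^o isometry allow us to pass to the limit.
\end{proof}

\section{Mass conservation and uniqueness}\label{sec:mass}

We first show that every solution of the linear equation conserves mass, and then deduce uniqueness. The argument does not need the map $x\mapsto X_t(x)$ to be continuous or injective.

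Let $\lambda:(0,1]\to[1,\infty)$ be any nonincreasing function satisfying \eqref{eq:O2}. Suppose that the random coefficients in \eqref{eq:lin} satisfy, for all $t,x,y$ and $\eps\in(0,1]$,
\begin{equation}\label{eq:H}
\begin{gathered}
|b_t(x)-b_t(y)|\le\lambda(\eps)(\eps+|x-y|),\qquad|b_t(0)|+|\sigma_t(0)|^2\le\lambda(\eps),\\
|\sigma_t(x)-\sigma_t(y)|^2\le\lambda(\eps)(\eps+|x-y|)^2 .
\end{gathered}
\end{equation}

\begin{defn}
Let $\cL(R)$ be the set of $R$-Lipschitz functions $\phi:\R^d\to[-1,1]$ that vanish for $|x|\ge R$. The \emph{mass at resolution $R$} is $\|\mu\|_R=\sup_{\phi\in\cL(R)}\ip\mu\phi$. It increases to $\|\mu\|$ as $R\to\infty$.
\end{defn}

The key estimate says that mass needs time to move between resolutions $R$ and $R^3$, in either direction.

\begin{lemma}\label{lem:step}
There are positive constants $k,c,C,R_0$, depending only on $d$, with the following property. Assume \eqref{eq:H}, and let $\mu$ solve \eqref{eq:lin} with $\|\mu_t\|\le1$ for all $t$. Let $s\ge0$, let $R\ge R_0$ be an integer, and put $h(R)=c\log R/\lambda(R^{-k})$. Then, with probability at least $1-C/R$, for all $t\in[s,s+h(R)]$,
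\begin{equation}\label{eq:step}
\|\mu_s\|_R\le\|\mu_t\|_{R^3}+C/R\qquad\text{and}\qquad\|\mu_t\|_R\le\|\mu_s\|_{R^3}+C/R .
\end{equation}
\end{lemma}

See Appendix \ref{app:proofs} for the proof. Giving up regularity as time passes is an idea familiar from the estimates of \citet{BC} for log-Lipschitz vector fields.

\begin{thm}\label{thm:lin}
Under \eqref{eq:O2} and \eqref{eq:H}, every solution of \eqref{eq:lin} starting from a finite signed measure $\nu$ conserves mass. In particular, there is at most one such solution.
\end{thm}

\begin{proof}
By Remark \ref{rem:stop} and linearity, we may assume $\|\mu_t\|\le1$. Let $R_i=2^{3^i}$, $h_i=h(R_i)$ and $\delta_n=C\sum_{i\ge n}1/R_i$. As $\lambda$ is nonincreasing,
$$
\int_{R_{i+1}^{-k}}^{R_i^{-k}}\frac{d\eps}{\eps\lambda(\eps)}\le\frac{2k\log R_i}{\lambda(R_i^{-k})}=\frac{2k}c\,h_i,
$$
so $\sum_ih_i=\infty$.

Take $n$ large, and set $s_n=0$ and $s_{i+1}=s_i+h_i$ for $i\ge n$. The intervals $[s_i,s_{i+1}]$ cover $[0,\infty)$. On the $i$-th one, use the first inequality of \eqref{eq:step} with $R=R_i$. Outside an event of probability at most $\delta_n$, we get
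$$
\|\nu\|_{R_n}\le\|\mu_t\|+\delta_n\qquad\text{for all }t\ge0 .
$$
Next fix $t$, and set $t_n=t$ and $t_{i+1}=\max(t_i-h_i,0)$. This sequence reaches $0$ in finitely many steps. Using the second inequality on each $[t_{i+1},t_i]$ gives
$$
\|\mu_t\|_{R_n}\le\|\nu\|+\delta_n
$$
outside an event of probability at most $\delta_n$. Now $\sum_n\delta_n<\infty$. So, almost surely, $\|\mu_t\|\ge\|\nu\|$ for all $t$, and $\|\mu_t\|\le\|\nu\|$ for rational $t$. Lower semicontinuity extends the last bound to all $t$.

Finally, test \eqref{eq:lin} with $f(x/n)$, where $f\in C_c^2$ equals $1$ on the unit ball. The coefficients grow at most linearly, so the functions integrated against $\mu_t$ on the right are bounded by a constant times $1_{\{|x|\ge n\}}$. Letting $n\to\infty$ gives $\mu_t(\R^d)=\nu(\R^d)$ for all $t$. Hence $\|\mu^\pm_t\|=\frac12\{\|\mu_t\|\pm\mu_t(\R^d)\}$ is constant. For uniqueness, apply this to the difference of two solutions.
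\end{proof}

We now come to the main result.

\begin{thm}\label{thm:main}
Let $K$ be bounded and assume \eqref{eq:O}. For every finite signed measure $\nu$, equation \eqref{eq:main} has a solution $\chi$ with $\chi_0=\nu$, unique up to indistinguishability. It conserves mass. Almost surely, for all $t\ge0$, its Hahn-Jordan decomposition is
$$
\chi_t^\pm=\nu^\pm\circ X_t^{-1},
$$
where $X$ is the limit of the particle systems \eqref{eq:part}.
\end{thm}

\begin{proof}
Let $\chi$ be the solution of Theorem \ref{thm:exist}. Since $\|\chi_t\|\le\|\nu\|$, the fields $U(\cdot,\chi_t)$ and $\sigma$ satisfy \eqref{eq:H} with a multiple of the function $\lambda$ of Remark \ref{rem:lambda}. Theorem \ref{thm:lin} gives
$$
\|\nu^+\circ X_t^{-1}-\nu^-\circ X_t^{-1}\|=\|\nu^+\|+\|\nu^-\|\qquad\text{for all }t .
$$
So the two image measures are mutually singular, which identifies $\chi_t^\pm$.

Let $\eta$ be any solution starting from $\nu$, and let $\tau=\tau_M$ be its stopping time from Remark \ref{rem:stop}. Let $Y^n(x)$ start from $\iota_n(x)$ and solve the Lipschitz equation
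$$
dY^n_t(x)=1_{\{t\le\tau\}}\Big\{\int K^n(Y^n_t(x),y)\,\eta_t(dy)\,dt+\sigma^n(Y^n_t(x))\,dW_t\Big\}.
$$
As in Theorem \ref{thm:exist}, Lemma \ref{lem:comp} shows that $Y^n$ has a limit $Y$, and $\nu\circ Y_t^{-1}$ solves \eqref{eq:lin} with coefficients $1_{\{t\le\tau\}}U(\cdot,\eta_t)$ and $1_{\{t\le\tau\}}\sigma$. The process $\eta_{t\wedge\tau}$ solves the same equation, so $\eta_{t\wedge\tau}=\nu\circ Y_t^{-1}$ by Theorem \ref{thm:lin}.

It follows that, before $\tau$, the drift of $Y^n(x)$ differs from $\int K^n(Y^n_t(x),Y^n_t(y))\nu(dy)$ by at most
$$
\delta_n(t)=\int\omega_K(|Y^n_t-Y_t|)\,d|\nu| ,
$$
and $E\int_0^T\delta_n\,dt\to0$ by bounded convergence. By \eqref{eq:mod} and \eqref{eq:Kmod}, Lemma \ref{lem:comp} applies to $Z^n_t=Y^n_t-X^n_{t\wedge\tau}$. Thus $Y=X$ and $\eta=\chi$ on $[0,\tau]$. Let $M\to\infty$.
\end{proof}

Lipschitz kernels satisfy \eqref{eq:O}. Hence the differentiability assumptions and the monotonicity condition can be deleted from Theorem 4.6 of \citet{RV}. Since Theorem \ref{thm:lin} allows a random $\sigma$, it also gives mass conservation when $\Gamma$ depends on the solution, as long as \eqref{eq:H} holds along that solution.

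Integral tests like \eqref{eq:O} go back, for a single particle, to \citet{WY}. Examples in the spirit of theirs, given in Appendix \ref{app:counter}, show that the test cannot be weakened.

\begin{prop}\label{prop:sharp}
Let $\omega_1,\omega_2$ be bounded, continuous, concave and nondecreasing on $[0,\infty)$, with $\omega_1(0)=\omega_2(0)=0$ and $\int_0^1r\,dr/\{r\omega_1(r)+\omega_2(r)^2\}<\infty$. Each of the following occurs for some bounded kernels with $\omega_K\le3\omega_1$ and $\omega_\Gamma\le3\omega_2$.
\begin{enumerate}[(a)]
\item For any $d\ge1$: a solution with two atoms almost surely loses all its negative mass in finite time.
\item For any $d\ge2$: on some stochastic basis, two different probability valued solutions start from $\delta_0$.
\end{enumerate}
\end{prop}

\section{Necessary and sufficient conditions for homogeneous noise}\label{sec:hom}

Drop \eqref{eq:O}, and suppose only that $G(x,y)=Q(x-y)$ with $Q$ continuous. This covers every square integrable kernel $\Gamma(x,p)$ that depends only on $x-p$. Call the noise \emph{incompressible} if $\nabla\cdot\sigma_j=0$ in the sense of distributions for all $j$.

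By Bochner's theorem, $Q(z)=\int e^{iu\cdot z}F(du)$ for a finite measure $F$ with values in the nonnegative Hermitian matrices. For $\xi\in\R^d$, the measure $J(\xi,du)=\xi^\top F(du)\xi$ is nonnegative and even, with mass $q(\xi)=\xi^\top Q(0)\xi$. The \emph{frequency process} is the minimal Markov process on $\R^d$ that jumps from $\xi$ to $\xi+u$ at rate $J(\xi,du)$.

We consider interactions of the form
\begin{equation}\label{eq:CM}
K(x,y)=\sum_j\sigma_j(x)h_j(y),\qquad h:\R^d\to\ell^2\text{ bounded and measurable}.
\end{equation}

\begin{thm}\label{thm:hom}
Let the noise be homogeneous, and fix any $K$ of the form \eqref{eq:CM}. The following are equivalent.
\begin{enumerate}[(i)]
\item The frequency process does not explode, whatever its starting point.
\item Pathwise uniqueness holds for $dX_t=\sigma(X_t)dW_t$, $X_0=0$.
\item For every finite signed $\nu$, equation \eqref{eq:main} without interaction has a pathwise unique solution starting from $\nu$.
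\item For every finite signed $\nu$ and every $T$, equation \eqref{eq:main} with kernel $K$ has a solution on $[0,T]$ starting from $\nu$, on some stochastic basis, and its law is unique.
\end{enumerate}
If the noise is incompressible, they are also equivalent to:
\begin{enumerate}[(i)]
\setcounter{enumi}{4}
\item Every solution of \eqref{eq:main} with kernel $K$, on any interval $[0,T]$, conserves mass.
\end{enumerate}
\end{thm}

The proof is in Appendix \ref{app:proofs}. It uses two known tools. One is the Wiener chaos expansion of \citet{VK} and \citet{LR}. The other is the closed equation for the second moments of Fourier modes, which \citet{Ga} used for $L^2$ solutions. For square integrable data, \citet{LR} showed that mean energy is conserved exactly when the Wiener solution is a flow of maps; see also \citet{DGP}. Theorem \ref{thm:hom} concerns all signed solutions, which may be singular and need not be adapted to the noise, and their total variation.

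\begin{rem}
Conditions (i)--(v) can hold with no quantitative regularity. In the plane, take $\sigma_1=(0,1)$ and $\sigma_j(x)=(s_j(x_2),0)$ for $j\ge2$, where $\sum_js_j(a)s_j(a')$ is an arbitrary continuous stationary covariance. This noise is incompressible, and (ii) holds because the equation is solved one coordinate at a time.

Incompressibility cannot be dropped in (v). If $d=1$ and $Q(z)=e^{-|z|}$, then $\sigma$ is $\frac12$-H\"older and (ii) holds by the Yamada-Watanabe criterion. But the distance between two particles solves $dZ=\{2(1-e^{-Z})\}^{1/2}dB$ and reaches $0$, so opposite atoms cancel.
\end{rem}

The noise is \emph{isotropic} if $Q(Oz)=OQ(z)O^\top$ for all orthogonal $O$. For incompressible isotropic noise, Theorem \ref{thm:main} has a converse for each individual pair of kernels.

\begin{thm}\label{thm:iso}
Let $d\ge2$, let the noise be homogeneous, isotropic and incompressible, and let $K$ be any bounded Lipschitz kernel. The conclusion of Theorem \ref{thm:main} holds on every stochastic basis if and only if $\int_0^1r\,\omega_\Gamma(r)^{-2}dr=\infty$. If the integral converges, pathwise uniqueness already fails for probability valued solutions starting from $\delta_0$.
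\end{thm}

The proof is in Appendix \ref{app:counter}. For power law covariances, the splitting of trajectories behind the last assertion was established by \citet{LR}.

\section{Two-dimensional vorticity equations}\label{sec:vort}

Let $d=2$ and $K(x,y)=\nabla^\perp g(x-y)$. If $g$ is a smoothed version of $\frac1{2\pi}\log|z|$ with $\nabla g$ bounded and Lipschitz, then \eqref{eq:main} is the regularized vorticity equation of \citet{Kotelenez:1995}. Theorem \ref{thm:main} gives its well-posedness, and the conservation of positive and negative vorticity, for every Lipschitz $\Gamma$.

Less smoothing is enough. The Euler-$\alpha$ model, studied without noise by \citet{OS}, has $g(z)=\frac1{2\pi}\{\log|z|+K_0(|z|/\alpha)\}$, where $K_0$ is the modified Bessel function. Its kernel is bounded but not Lipschitz, with $\omega_K(r)$ of order $r\log(1/r)$. Theorem \ref{thm:main} covers it whenever $\omega_\Gamma(r)^2=O(r^2\log(1/r))$.

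\citet{RV} ask whether their approach reaches the singular kernel
\begin{equation}\label{eq:BS}
K(x,y)=\frac{(x-y)^\perp}{2\pi|x-y|^2},\qquad K(x,x)=0 .
\end{equation}
Definition \ref{def:sol} still makes sense for this kernel when $\chi_t$ has finite support, since by antisymmetry $\ip{\chi_t}{U(\cdot,\chi_t)\cdot\nabla f}$ is bounded by a constant times $\|\chi_t\|^2$. Theorem \ref{thm:main} does not extend to it, whichever Lipschitz noise is chosen.

\begin{prop}\label{prop:burst}
Let $K$ be given by \eqref{eq:BS} and let $\sigma$ be Lipschitz. On some stochastic basis there are a stopping time $\theta>0$ and a solution of \eqref{eq:main} up to time $\theta$, with $\chi_0=3\delta_0$, such that $\|\chi_t^+\|=4$ and $\|\chi_t^-\|=1$ for $0<t<\theta$. Another solution is $3\delta_{X_t}$, where $dX_t=\sigma(X_t)dW_t$ and $X_0=0$.
\end{prop}

This is a stochastic version of the vortex burst of \citet{GP}, and it is proved in Appendix \ref{app:counter}. The bursting solution creates mass. It therefore does not decide uniqueness for \eqref{eq:BS} in the smaller class where $\|\chi_t\|\le\|\nu\|$ is imposed.

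\appendix

\section{Auxiliary results}\label{app:aux}

\begin{prop}\label{prop:ito}
Assume \eqref{eq:H}, and let $\mu$ solve \eqref{eq:lin} with $\|\mu_t\|\le1$. Let $dX_t=\beta_tdt+\gamma_tdW_t$ in $\R^n$, with $|\beta_t|+|\gamma_t|\le C(1+|X_t|)$. For $f=f(y,z)\in C^2(\R^d\times\R^n)$, put $V_0=(b_t(y),\beta_t)$, $V_j=(\sigma_{j,t}(y),\gamma_{j,t})$ and
$$
\cA f=V_0\cdot\nabla f+\frac12\sum_{j\ge1}V_j^\top D^2f\,V_j,\qquad\cB_jf=V_j\cdot\nabla f .
$$
If $f$, $\nabla f$ and $D^2f$ are $O(|y|^{-2})$ as $|y|\to\infty$, locally uniformly in $z$, then
$$
d\ip{\mu_t}{f(\cdot,X_t)}=\ip{\mu_t}{\cA f(\cdot,X_t)}\,dt+\sum_j\ip{\mu_t}{\cB_jf(\cdot,X_t)}\,dW^j_t .
$$
\end{prop}

\begin{proof}
By stopping, we may assume that $X$ is bounded. For $f=f_1(y)f_2(z)$ with $f_1,f_2\in C_c^2$, the formula is \eqref{eq:lin} combined with It\^o's product rule. Any $f\in C_c^2$ is a $C^2$ limit of sums of such products, supported in a fixed compact set. For general $f$, multiply by a cutoff $f_1(y/L)$ and let $L\to\infty$. The decay of $f$ offsets the linear growth of the coefficients, so dominated convergence applies.
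\end{proof}

The next statement is classical. Its first part is Skorokhod's compactness argument, and its second part is the convergence criterion of \citet{GK}.

\begin{prop}\label{prop:weak}
Let $dX^n_t=\beta(t,X^n_t)dt+\gamma^n(X^n_t)dW_t$ in a Euclidean space, with convergent deterministic starting points. Assume that $\beta$ and $\gamma^n$ are continuous in space, $|\beta|\le C(1+t^{-1/2})$, $|\gamma^n(x)|\le C(1+|x|)$, and $\gamma^n\to\gamma$ uniformly. Then the laws of $(X^n,W)$ are tight, and every limit point solves the equation with coefficients $\beta$ and $\gamma$. If that equation has pathwise uniqueness and all the $X^n$ share one basis and one $W$, then $X^n$ converges in probability, locally uniformly in time.
\end{prop}

\section{Proofs of the main results}\label{app:proofs}

\begin{proof}[Proof of Lemma \ref{lem:comp}]
Let $\varphi(z)=|z|^2/(1+|z|^2)$. Then
$$
\rho^2/2\le\varphi\le\rho^2,\qquad|\nabla\varphi|\le\frac{2\rho}{1+|z|^2},\qquad|D^2\varphi|\le\frac C{1+|z|^2}.
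$$
Put $D_n(t)=\int E\varphi(Z^n_t)dm$ and $\kappa(v)=\inf_{\eps\in(0,1]}\lambda(\eps)(\eps^2+v)$. By It\^o's formula and the hypotheses, the absolute value of the drift of $\varphi(Z^n_t(x))$ and its quadratic variation rate both have $P\otimes m$ integral at most $C\kappa(D_n(t))+CE\delta_n(t)$. In particular,
$$
D_n(t)\le o(1)+C\int_0^t\kappa(D_n(s))\,ds,\qquad t\le T .
$$
The function $\kappa$ is concave and nondecreasing, $\kappa(0+)=0$, and $v\le\kappa(v)\le2v\lambda(\sqrt v)$ for $v\le1$. So $\int_0^1dv/\kappa(v)=\infty$ by \eqref{eq:O2}, and Bihari's inequality gives $\sup_{t\le T}D_n(t)\to0$. The same two bounds and Doob's inequality then give $\int E\sup_{t\le T}\varphi(Z^n_t)\,dm\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:step}]
We build test functions that are almost transported by the equation, out of finitely many tracer particles. Shift time so that $s=0$; the measure $\mu_0$ may be random. Set
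$$
k=7d+11,\quad p=d(k+8)+k,\quad\eps=R^{-k},\quad\Lambda=\lambda(\eps),\quad h=h(R).
$$
Let $I=\eps\Z^d\cap[-R^8,R^8]^d$. Its cardinality $N$ satisfies $NR^{-p}\le C\eps$. All constants below depend only on $d$, and $R$ is large.

\smallskip\noindent\emph{Step 1: the tracers.}
Let $\tilde b,\tilde\sigma$ be spatial mollifications of $b,\sigma$ at scale $\eps$. By \eqref{eq:H}, their Lipschitz constants are at most $C\Lambda$ and $C\sqrt\Lambda$, and
\begin{equation}\label{eq:mixed}
|b_t(y)-\tilde b_t(z)|\le2\Lambda(\eps+|y-z|),\qquad|\sigma_t(y)-\tilde\sigma_t(z)|^2\le4\Lambda(\eps+|y-z|)^2 .
\end{equation}
For $x\in I$, let $dX^x_t=\tilde b_t(X^x_t)dt+\tilde\sigma_t(X^x_t)dW_t$ with $X^x_0=x$. Let $\tau$ be the minimum of $h$ and the first time at which equality holds in one of
\begin{equation}\label{eq:bilip}
|X^0_t|\le R,\qquad R^{-1}|x-x'|\le|X^x_t-X^{x'}_t|\le R|x-x'|\quad(x\ne x'\in I).
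\end{equation}
The processes $\log(1+|X^0_t|^2)$ and $\log(|X^x_t-X^{x'}_t|/|x-x'|)$ start from $0$. Up to $\tau$, their drifts and quadratic variation rates are bounded by $C_1\Lambda$, with $C_1\geq1$. Choose $c=1/\{8C_1(2p+1)\}$. Then the drifts contribute at most $C_1c\log R\le\frac12\log R$. If $\tau<h$, one of the martingale parts must therefore reach $\frac12\log R$ in absolute value. By the exponential martingale inequality,
\begin{equation}\label{eq:tau}
P(\tau<h)\le2N^2R^{-1/(8C_1c)}\le C/R .
\end{equation}

Two geometric facts hold for $t\le\tau$.

(a) \emph{Every $y$ with $|y|\le2R^6$ is within $\sqrt d\,R\eps$ of a tracer.} Extend $x\mapsto X^x_t$ to a map $\Phi_t$ on the cube $[-R^8,R^8]^d$, multilinearly on each cell of the grid. By \eqref{eq:bilip}, $\Phi_t(z)$ is within $\sqrt d\,R\eps$ of $X^x_t$ for each vertex $x$ of a cell containing $z$. On the boundary of the cube, $|\Phi_t|\ge R^7-R-\sqrt d\,R\eps>2R^6$. Since $\Phi_0$ is the identity, homotopy invariance of the Brouwer degree shows that $y$ is in the image of $\Phi_t$.

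Say that $g$ and $\phi$ \emph{match at time $t$} if $g(x)=\phi(X^x_t)$ for all $x\in I$.

(b) \emph{Let $n\ge1$. Every $g\in\cL(R^n)$ matches some $\phi\in\cL(R^{n+2})$, and every $\phi\in\cL(R^n)$ matches some $g\in\cL(R^{n+2})$.} In either case, the matching condition prescribes the unknown function on a finite set. By \eqref{eq:bilip}, it is $R^{n+1}$-Lipschitz there, and nonzero only at points of norm at most $2R^{n+1}$. Set it equal to $0$ at all points of norm at least $R^{n+2}$, extend it with the same Lipschitz constant, and truncate to $[-1,1]$.

\smallskip\noindent\emph{Step 2: interpolation.}
We use inverse distance weights, as in \citet{Sh}. Let $\psi(z)=-\frac p2\log(\eps^2+|z|^2)$ and
$$
u_x=\psi(y-X^x_t),\qquad\pi_x=\frac{e^{u_x}}{1+\sum_{x'\in I}e^{u_{x'}}},\qquad T_tg(y)=\sum_{x\in I}g(x)\pi_x .
$$
Put $\pi_*=1-\sum_x\pi_x$. If $t\le\tau$ and $g$ matches $\phi\in\cL(R^6)$ at time $t$, we claim that
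\begin{equation}\label{eq:osc}
\pi_*|\phi(y)|+\sum_x\pi_x|g(x)-\phi(y)|\le CR^8\eps\qquad\text{for all }y\in\R^d .
\end{equation}
Suppose first that $|y|\le2R^6$. By (a), the denominator of $\pi_x$ is at least $(CR\eps)^{-p}$. The tracers within $R^2\eps$ of $y$ contribute at most $R^8\eps$ to \eqref{eq:osc}. The remaining weights, including $\pi_*$, add up to at most $(N+1)(R^2\eps)^{-p}(CR\eps)^p\le C\eps$. Suppose next that $|y|>2R^6$. Then $\phi(y)=0$, and $g(x)\ne0$ forces $|y-X^x_t|\ge R$. So the left side is at most $NR^{-p}\le C\eps$. This proves \eqref{eq:osc}, from which
\begin{equation}\label{eq:approx}
\|T_tg-\phi\|_\infty\le CR^8\eps,\qquad\Delta:=\sum_x\pi_x|g(x)-T_tg(y)|\le CR^8\eps .
\end{equation}

\smallskip\noindent\emph{Step 3: one test function.}
Fix a deterministic $g\in\cL(R^4)$. Write $T_tg(y)=\Theta(u)=f(y,X_t)$, where $u=(u_x)_{x\in I}$ and $X=(X^x)_{x\in I}$. The function $f$ is smooth, and it is $O(|y|^{-p})$ together with its derivatives, so Proposition \ref{prop:ito} applies.

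Each $u_x$ depends only on $y-X_t^x$. So, with $\theta_j=\sigma_{j,t}(y)-\tilde\sigma_{j,t}(X^x_t)$,
$$
\cB_ju_x=\theta_j\cdot\nabla\psi,\qquad\cA u_x=\{b_t(y)-\tilde b_t(X^x_t)\}\cdot\nabla\psi+\frac12\sum_j\theta_j^\top D^2\psi\,\theta_j .
$$
Since $|\nabla\psi(z)|^2+|D^2\psi(z)|\le C(\eps+|z|)^{-2}$, \eqref{eq:mixed} gives $|\cA u_x|+\sum_j|\cB_ju_x|^2\le C\Lambda$. Moreover,
$$
\frac{\partial\Theta}{\partial u_x}=\pi_x\{g(x)-\Theta\},\qquad
\frac{\partial^2\Theta}{\partial u_x\partial u_{x'}}=(1_{\{x=x'\}}-\pi_{x'})\frac{\partial\Theta}{\partial u_x}-\pi_x\frac{\partial\Theta}{\partial u_{x'}} .
$$
The absolute values of the first derivatives add up to $\Delta$, and those of the second derivatives to at most $3\Delta$. The chain rule yields
$$
|\cA f|\le C\Lambda\Delta,\qquad\sum_j|\cB_jf|^2\le C\Lambda\Delta^2 .
$$
By (b) with $n=4$ and \eqref{eq:approx}, $\Delta\le CR^8\eps$ for all $y$ and all $t\le\tau$. Recall that $\|\mu_t\|\le1$ and $\Lambda h\le\log R$. Proposition \ref{prop:ito}, with the inequalities of Minkowski and Doob, now gives
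\begin{equation}\label{eq:one}
E\,\mathcal E(g)\le CR^9\eps,\qquad\text{where }\ \mathcal E(g)=\sup_{t\le\tau}|\ip{\mu_t}{T_tg}-\ip{\mu_0}{T_0g}| .
\end{equation}

\smallskip\noindent\emph{Step 4: all test functions at once.}
Let $\ell=\sqrt d\,R^{-4}$. For $v\in\ell\Z^d$ with $|v|\le R^3$, let $g_v(x)=\prod_{i=1}^d(1-|x_i-v_i|/\ell)^+$. These functions belong to $\cL(R^4)$, and there are at most $CR^{7d}$ of them. By \eqref{eq:one},
$$
E\sum_v\mathcal E(g_v)\le CR^{7d+9-k}=CR^{-2}.
$$
With \eqref{eq:tau}, this shows that the event $\{\tau=h,\ \sum_v\mathcal E(g_v)\le1/R\}$ has probability at least $1-C/R$. We work on that event.

Any $g\in\cL(R^3)$ is within $d/R$ of $\sum_vg(v)g_v$ in the supremum norm, and $T_t$ is a linear contraction for that norm. Hence $\mathcal E(g)\le C/R$ for all such $g$ simultaneously. Now apply \eqref{eq:approx} at time $t$, and at time $0$, when $g$ matches itself. It gives
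$$
|\ip{\mu_t}\phi-\ip{\mu_0}g|\le C/R
$$
whenever $t\le h$ and $g,\phi\in\cL(R^3)$ match at time $t$. By (b) with $n=1$, either one of $g$ and $\phi$ can be chosen freely in $\cL(R)$. The two choices give the two inequalities \eqref{eq:step}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hom}]
Note that $\sigma$ is bounded and uniformly continuous. Write $e_\xi(x)=e^{i\xi\cdot x}$ and $\hat\mu(\xi)=\ip\mu{e_\xi}$. For finite signed measures $\mu$ and $\eta$,
\begin{equation}\label{eq:key}
\sum_j\ip\mu{\sigma_j\cdot\nabla e_\xi}\overline{\ip\eta{\sigma_j\cdot\nabla e_\xi}}=\int\hat\mu(\xi+u)\overline{\hat\eta(\xi+u)}\,J(\xi,du),
\end{equation}
because both sides equal $\iint\xi^\top Q(x-y)\xi\,e_\xi(x-y)\,\mu(dx)\eta(dy)$. Denote by $T_n$ the jump times of the frequency process, with $T_0=0$, by $\mathbf P_\xi$ its law and by $S_t$ its semigroup. Let
$$
(\mathcal Ia)(t,\xi)=\int_0^te^{-q(\xi)(t-s)}\int a(s,\xi+u)\,J(\xi,du)\,ds ,
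$$
so that $\mathcal I^n1(t,\xi)=\mathbf P_\xi(T_n\le t)$. Until Step 4, there is no interaction.

\smallskip\noindent\emph{Step 1: (i) implies (iii), and (iii) implies (ii).}
Let $\mu$ be the difference of two solutions with the same initial value. Let $\tau$ be a stopping time up to which $\|\mu_t\|\le M$, and put $a(t,\xi)=E[|\hat\mu_t(\xi)|^21_{\{t\le\tau\}}]$. It\^o's formula for $e^{q(\xi)t}|\hat\mu_t(\xi)|^2$, stopped at $\tau$, and \eqref{eq:key} give $a\le\mathcal Ia$. Iterating, $a(t,\xi)\le M^2\mathbf P_\xi(T_n\le t)$, which tends to $0$ under (i). So $\mu=0$ up to $\tau$. Only the equation up to $\tau$ was used.

Applied to Dirac masses, uniqueness for \eqref{eq:main} gives pathwise uniqueness for $dX=\sigma(X)dW$ from every starting point, and in particular (ii). By Proposition \ref{prop:weak}, the solutions $X^n(x)$ of \eqref{eq:part} then converge in probability for every $x$. As in Theorem \ref{thm:exist}, the limit gives a solution $\chi_t=\nu\circ X_t^{-1}$. It is adapted to $W$, it is weakly continuous, and $\|\chi_t\|\le\|\nu\|$.

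\smallskip\noindent\emph{Step 2: (ii) implies (i).}
By Proposition \ref{prop:weak}, the equation in (ii) has a solution $X$ adapted to $W$. It\^o's formula gives
$$
e_\xi(X_t)=e^{-q(\xi)t/2}+\sum_j\int_0^te^{-q(\xi)(t-s)/2}(\sigma_j\cdot\nabla e_\xi)(X_s)\,dW^j_s .
$$
Let $\Pi_n$ be the projection on the $n$-th Wiener chaos, and $a_n(t,\xi)=E|\Pi_ne_\xi(X_t)|^2$. Then $a_0(t,\xi)=e^{-q(\xi)t}$ and
$$
a_{n+1}(t,\xi)=\int_0^te^{-q(\xi)(t-s)}\sum_jE|\Pi_n(\sigma_j\cdot\nabla e_\xi)(X_s)|^2\,ds .
$$
Take a real orthonormal basis $(Y_l)$ of the $n$-th chaos. Apply \eqref{eq:key} with $\mu=\eta=E[Y_l\delta_{X_s}]$ and sum over $l$. This gives $a_{n+1}=\mathcal Ia_n$, so $a_n(t,\xi)=\mathbf P_\xi(T_n\le t<T_{n+1})$. Since $\sum_na_n(t,\xi)=E|e_\xi(X_t)|^2=1$, there is no explosion.

\smallskip\noindent\emph{Step 3: under (i), incompressible noise conserves mass.}
Let $\chi,\eta$ be two of the solutions built in Step 1, and let $H_t=\hat\chi_t\overline{\hat\eta_t}$. For $A\in\mathcal F_s$, the bounded function $a(t,\xi)=E[1_AH_{s+t}(\xi)]$ satisfies $a=e^{-qt}a(0,\cdot)+\mathcal Ia$, by It\^o's formula and \eqref{eq:key}. Iterating and using (i), we find
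\begin{equation}\label{eq:dual}
E[H_{s+t}(\xi)\mid\mathcal F_s]=S_tH_s(\xi).
\end{equation}
Incompressibility gives $F(du)u=0$. So the measure $d\xi\,J(\xi,du)$ is invariant under $(\xi,u)\mapsto(\xi+u,-u)$. Expanding in the number of jumps, we see that $S_t$ is symmetric with respect to Lebesgue measure.

Let $\chi$ start from $\nu$, and let $\eta$ start from $g(x)dx$, where $g\in C_c^\infty$ and $|g|\le1$. Then $\eta_t$ has a density bounded by $1$. Indeed, the fields $\sigma^n_j$ are smooth and divergence free, and $\sum_j\sigma^n_j(\sigma^n_j)^\top$ is constant, so $\sum_j\sigma^n_j\cdot\nabla\sigma^n_j=0$. The It\^o and Stratonovich equations for $\sigma^n$ thus coincide, and their flow $\Phi^n$ preserves Lebesgue measure \citep[Section 4.3]{Ku}. By Proposition \ref{prop:weak}, for $\phi\in C_c$ the variable $\ip{\eta_t}\phi$ is the limit in probability of $\int\phi(\Phi^n_t)g\,dx$. So it is bounded by $\int|\phi|\,dx$, and by continuity this holds for all $t$ and $\phi$ at once.

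Let $\psi_0$ be a centered Gaussian density. Apply \eqref{eq:dual} to the probability valued solutions starting from $\psi_0(x)dx$ and $\delta_0$. It shows that $S_t\hat\psi_0$ is a characteristic function. It is nonnegative, and $\int S_t\hat\psi_0=\int\hat\psi_0$ by symmetry and (i). So $S_t\hat\psi_0=\hat\psi_t$ for a continuous probability density $\psi_t$, and $t\mapsto\hat\psi_t$ is continuous in $L^1$ by Scheff\'e's lemma. For $t\le T$, put
$$
M_t=\frac1{(2\pi)^d}\int\hat\psi_0\,S_{T-t}H_t\,d\xi=\frac1{(2\pi)^d}\int\hat\psi_{T-t}\,H_t\,d\xi=\iint\psi_{T-t}(y-x)\,\chi_t(dx)\eta_t(dy).
$$
The first expression and \eqref{eq:dual} show that $M$ is a martingale. The second shows that it is continuous, and the third that $M_t\le\|\chi_t\|\le\|\nu\|$. The maximal inequality for the nonnegative martingale $\|\nu\|-M$ gives
$$
P\Big(\inf_{t\le T}\|\chi_t\|<\|\nu\|-\delta\Big)\le(\|\nu\|-M_0)/\delta .
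$$
As the variance of $\psi_0$ tends to $0$, $\hat\psi_T$ increases to $S_T1=1$, and so $M_0\to\ip\nu g$. Finally, $\ip\nu g$ can be made arbitrarily close to $\|\nu\|$. Hence $\|\chi_t\|=\|\nu\|$ for all $t$, almost surely. As $\chi_t(\R^d)=\nu(\R^d)$, mass is conserved.

\smallskip\noindent\emph{Step 4: the interaction.}
By \eqref{eq:CM}, $\chi$ solves \eqref{eq:main} with kernel $K$ exactly when it solves the equation without interaction driven by
$$
\widetilde W_t=W_t+\int_0^t\ip{\chi_s}h\,ds .
$$
Assume (i), and let $\chi$ be such a solution on $[0,T]$. Stop this shift at $\tau_M$ and apply Girsanov's theorem. Step 1 shows that $\|\chi_t\|\le\|\nu\|$ up to $\tau_M$, and hence on all of $[0,T]$. So $\ip{\chi_s}h$ is bounded, and $\widetilde W$ is a family of independent Brownian motions under an equivalent probability $\widetilde P$. Both $\chi$ and $dP/d\widetilde P$ are then fixed functionals of $\widetilde W$. This proves uniqueness in law, and the reverse change of measure proves existence. Thus (iv) holds, and Step 3 gives (v) in the incompressible case.

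Suppose instead that (ii) fails, and let $X,Y$ be two solutions from $0$ that differ on $[0,T]$. Then $\delta_X$, $\frac12(\delta_X+\delta_Y)$ and $\delta_X-\delta_Y$ solve the equation without interaction. Each becomes a solution with kernel $K$ after an equivalent change of measure. The first is always a Dirac mass and the second is not, so (iv) fails. The third starts from $0$ and does not stay there, so (v) fails.
\end{proof}

\section{Counterexamples}\label{app:counter}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
The function $\ell(r)=\omega_1(r)/r+\omega_2(r)^2/(2r^2)$ is positive and nonincreasing, and $v(r)=\int_0^rds/\{s\ell(s)\}$ is finite. We use a single Brownian motion and leave any extra coordinates idle.

(a) On $\R$, take $K(x,y)=-\omega_1(x^+)$ and $\sigma_1(x)=\omega_2(x^+)$. Let $X$ solve $dX=-\omega_1(X)dt+\omega_2(X)dW^1$ with $X_0=1$, absorbed at $0$. Then $\chi_t=2\delta_{X_t}-\delta_0$ solves \eqref{eq:main}. Before absorption, $-\log X_t=A_t+M_t$, where $A_t=\int_0^t\ell(X_s)ds$ and $M$ is a local martingale with $\langle M\rangle\le2A$.

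Consider the event that $X$ is never absorbed. The paths of the nonnegative supermartingale $X$ are bounded, so on that event $A_t\to\infty$ and $M_t/A_t\to0$. Thus $A_t'\ge\ell(e^{-A_t/2})$ for large $t$. Since $\int_0^\infty da/\ell(e^{-a/2})=2v(1)<\infty$, $A$ blows up in finite time, which is impossible. So $X$ is absorbed almost surely, and $\chi_t=\delta_0$ afterwards.

(b) On $\R^2$, take $K(x,y)=\omega_1(|x|)x/|x|$ and $\sigma_1(x)=\omega_2(|x|)x^\perp/|x|$, both zero at $x=0$. By concavity, their moduli are at most $3\omega_1$ and $3\omega_2$. Away from $0$, a solution of $dX=K(X,X)dt+\sigma_1(X)dW^1$ satisfies $d|X|=|X|\ell(|X|)dt$. Hence $v(|X_t|)=v(|X_0|)+t$. Letting $X_0\to0$ in Proposition \ref{prop:weak}, we get a solution with $v(|X_t|)=t$. Both $\delta_{X_t}$ and the constant $\delta_0$ solve \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
We have $\omega_K(r)\le Cr$, and $\omega_\Gamma(r)\ge r\omega_\Gamma(1)/2$ for $r\le1$. So divergence of the integral implies \eqref{eq:O}, and Theorem \ref{thm:main} applies.

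Suppose that the integral converges. The spectral representation of an isotropic incompressible covariance is
$$
Q(z)=\int_{[0,\infty)}\int_{S^{d-1}}\cos(s\theta\cdot z)(\mathrm{Id}-\theta\theta^\top)\,d\theta\,F_0(ds),
$$
with $F_0$ a finite measure. For $z=re$ with $|e|=1$, write
$$
A(z)=2\{Q(0)-Q(z)\}=a(r)ee^\top+a_\perp(r)(\mathrm{Id}-ee^\top).
$$
The representation shows that $a(r)$ and $\operatorname{tr}A(z)=|\sigma(z)-\sigma(0)|^2$ are both comparable to $\int\min(1,s^2r^2)F_0(ds)$. Hence $a$ is comparable to $\omega_\Gamma^2$, and $v_0(r)=\int_0^rs\,ds/a(s)$ is finite. By subadditivity of $\omega_\Gamma$, $r^2/a(r)\le Cv_0(2r)$, which tends to $0$ with $r$. Also, $\nabla\cdot A=0$ reads $ra'=(d-1)(a_\perp-a)$. So $a$ is $C^1$ on $(0,\infty)$, and $ra'(r)\to0$ as $r\to0$.

For $\kappa>0$, the function $v_\kappa(z)=\int_0^{|z|}s\,ds/\{a(s)+\kappa\}$ is therefore $C^2$ on $\R^d$, and
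$$
\operatorname{tr}\{(A+\kappa\,\mathrm{Id})D^2v_\kappa\}=1-\frac{ra'}{a+\kappa}+(d-1)\frac{a_\perp+\kappa}{a+\kappa}=d .
$$
Let $L$ be the Lipschitz constant of $\beta(x)=K(x,x)$. Choose $r_0$ with $Lr^2/a(r)\le1/2$ on $(0,r_0]$. Take a weak solution, starting from $(0,0)$, of
$$
dX=\beta(X)dt+\sigma(X)dW,\qquad dY=\beta(Y)dt+\sigma(Y)dW+\sqrt\kappa\,dB,
$$
where $B$ is an independent Brownian motion. While $|X-Y|\le r_0$, the drift of $v_\kappa(X-Y)$ is at least $(d-1)/2\ge1/2$. So the time at which $|X-Y|$ reaches $r_0$ has mean at most $2v_0(r_0)$. With $T=4v_0(r_0)$,
$$
P\Big(\sup_{t\le T}|X_t-Y_t|\ge r_0\Big)\ge\frac12 .
$$
This event is closed, so the bound passes to a weak limit as $\kappa\to0$ (Proposition \ref{prop:weak}). In the limit, $\delta_X$ and $\delta_Y$ are different solutions of \eqref{eq:main} with the same noise.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:burst}]
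Give three points $z=(z_1,z_2,z_3)$ the weights $(a_1,a_2,a_3)=(2,2,-1)$, and let $V_i(z)=\sum_na_nK(z_i,z_n)$. Let $l_i$ be the squared length of the side opposite $z_i$. The classical invariants $\sum_{i<n}a_ia_n\log|z_i-z_n|$ and $\sum_{i<n}a_ia_n|z_i-z_n|^2$ of $\dot z=V(z)$ are multiples of
$$
H=\log(l_1l_2/l_3^2)\qquad\text{and}\qquad I=l_1+l_2-2l_3 .
$$
The derivative of $l_3$ along $V$ is
$$
\alpha(z)=\frac1\pi\,(z_2-z_3)\cdot(z_1-z_3)^\perp\Big(\frac1{l_2}-\frac1{l_1}\Big).
$$
It is invariant under direct similarities and changes sign under reflections. Choose $z^*$ with $(l_1,l_2,l_3)=(\frac12,\frac32,1)$, oriented so that $\alpha(z^*)=2\alpha_0>0$; then $I(z^*)=0$.

The ratios $l_1/l_3$ and $l_2/l_3$ have product $e^H$ and sum $2+I/l_3$, and they are distinct at $z^*$. So there is $\eta>0$ with the following property. Along a continuous path starting from a dilate of $z^*$, as long as
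\begin{equation}\label{eq:shape}
|H-H(z^*)|\le\eta,\qquad|I|\le\eta l_3,\qquad l_3>0,
\end{equation}
both ratios stay in $[\frac14,2]$ and $\alpha$ stays in $[\alpha_0,3\alpha_0]$.

Let $c_1=\alpha_0/40$. Let $\zeta(t,z)\in[0,1]$ be a Lipschitz function of $\min_il_i/t$, equal to $1$ above $c_1$ and to $0$ below $c_1/2$. Then $|\zeta V|\le Ct^{-1/2}$. For $\delta>0$, solve
\begin{equation}\label{eq:three}
dz_i=\zeta(t,z)V_i(z)\,dt+\sigma(z_i)\,dW,\qquad z(0)=\sqrt\delta\,z^* .
\end{equation}
Put $N_t=\log(l_3/\delta)-\int_0^t\alpha/l_3\,ds$. Let $\theta_\delta$ be the first time at which $|H-H(z^*)|=\eta$, or $|I|=\eta l_3$, or $|N|=1$, or $\min_il_i=c_1t$. Up to that time $\zeta=1$ and \eqref{eq:shape} holds. Also $l_3=e^{N_t}(\delta+\int_0^t\alpha e^{-N}ds)$, whence
$$
e^{-2}(\delta+\alpha_0t)\le l_3\le3e^2(\delta+\alpha_0t).
$$
In particular $\min_il_i\ge l_3/4>c_1t$, so the fourth alternative never ends the interval.

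Since $\sigma$ is Lipschitz, the processes $H$, $N$ and $D_t=\int_0^tdI_s/(\delta+\alpha_0s)$ have drifts and quadratic variation rates bounded independently of $\delta$, up to $\theta_\delta$. Integration by parts gives
$$
|I_t|\le2(\delta+\alpha_0t)\sup_{s\le t}|D_s|\le2e^2\,l_3\sup_{s\le t}|D_s| .
$$
So, by time $\theta_\delta$, one of $H$, $N$ and $D$ has moved by a fixed amount. Doob's inequality yields $P(\theta_\delta\le t)\le Ct$, uniformly in $\delta$.

Let $\delta\to0$ in Proposition \ref{prop:weak}. We obtain a solution of \eqref{eq:three} with $z(0)=0$, for which the closed event $\{\min_il_i(s)\ge c_1s\text{ for all }s\le t\}$ has probability at least $1-Ct$. Hence $\theta=\inf\{t:\min_il_i(t)<c_1t\}$ is almost surely positive. On $(0,\theta)$ the three points are distinct and $\zeta=1$. By It\^o's formula, $\chi_t=2\delta_{z_1(t)}+2\delta_{z_2(t)}-\delta_{z_3(t)}$ solves \eqref{eq:main} up to $\theta$. The last assertion follows from $K(x,x)=0$.
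\end{proof}

\end{document}
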